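\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathrm P}
\newcommand{\F}{\overline F}
\newcommand{\ind}[1]{\mathbf 1_{[#1]}}
\newcommand{\X}{\boldsymbol X^{(n)}}
\newcommand{\Y}{\boldsymbol Y^{(n)}}
\newcommand{\eps}{\varepsilon}

\title{Hidden large deviations of unbounded level\\ for heavy-tailed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk with regularly varying steps is known to satisfy a hierarchy of hidden large deviation principles, whose $j$th level is carried by paths with $j$ jumps. We remove the restriction to fixed $j$. We show that the walk can be replaced by its big jumps with a relative error that vanishes uniformly over all Borel sets of paths. For smooth tails we obtain exact asymptotics at every level up to the number of steps, and we locate the level at which the $j$-jump approximation breaks down. We also find the logarithmic cost of following a Lipschitz path within a shrinking tube. We end with an application to buffered queues.
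\end{abstract}

\section{Introduction}

Rare events in insurance, data networks and queues are often driven by heavy-tailed inputs. The basic model is a random walk $S_n=Z_1+\dots+Z_n$ whose steps have a regularly varying tail $\F(x)=\Pb(|Z_1|>x)$ of index $-\alpha$. Its large deviations obey the principle of one large jump: $\Pb(|S_n|>x)\sim n\F(x)$ once $x$ is large enough compared with $n$. See \cite{Nagaev}, and \cite{DDS,BBY} for the range of $x$. The version for the path $\X=(S_{\lfloor nt\rfloor})_{t\in[0,1]}$ is due to \cite{HLMS}.

Events that one jump cannot produce are invisible at this order. Using the framework of \cite{LRR}, Bernhard and Das \cite[Theorem 3.5]{BD} proved that for each fixed $j\ge1$ and suitable scales $\lambda_n$,
\begin{equation}\label{eq:BD}
[n\F(\lambda_n)]^{-j}\,\Pb(\X/\lambda_n\in\cdot\,)\to\mu_j(\cdot)
\end{equation}
on sets bounded away from the step functions with fewer than $j$ jumps. The limit $\mu_j$ is carried by step functions with exactly $j$ jumps. Rhee, Blanchet and Zwart \cite{RBZ} proved such limits at the scale $\lambda_n=n$, for L\'evy processes as well as walks, and allowed the two tails to have different indices. Later extensions cover point processes \cite{DTW} and multivariate Hawkes processes \cite{BLWZ}. In these results the level and the set are fixed before $n\to\infty$. Bernhard and Das leave open the structure of deviations outside all the spaces of step functions.

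In this paper we treat unbounded levels. Our first result, Theorem \ref{thm:all}, combines all the limits \eqref{eq:BD} in one statement. Let $\Y$ be the path that keeps only the steps larger than a small multiple of $\lambda_n$. If both tails are heavy, then
\[
(1-o(1))\,\Pb(\Y/\lambda_n\in A^{-\eps})\le\Pb(\X/\lambda_n\in A)\le(1+o(1))\,\Pb(\Y/\lambda_n\in A^{\eps})
\]
uniformly over \emph{all} Borel sets $A$, where $A^{\pm\eps}$ are the outer and inner $\eps$-neighbourhoods of $A$. There is no additive error, no bound on the number of jumps and no condition that $A$ be bounded away from anything. Proposition \ref{prop:sharp} shows that the hypotheses cannot be dropped.

Our second result, Theorem \ref{thm:level}, gives exact asymptotics at level $j$ for smooth tails, uniformly in $1\le j\le n$. The $j$-jump approximation has to be multiplied by an explicit factor $e^{\Theta}$. For steps of finite variance and $j\le n/2$, the exponent $\Theta$ is of order $\sqrt{nj}/\lambda_n$. For Pareto tails with $\alpha>2$, the total masses in \eqref{eq:BD} remain correct if and only if $j=o(\min\{\sqrt n,\lambda_n^2/n\})$.

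Our third result, Theorem \ref{thm:tube}, addresses the question left open in \cite{BD}. Step functions are dense, so no nonempty set is bounded away from all of them, and the question has to be posed for shrinking neighbourhoods. We compute the logarithmic asymptotics of the probability that the walk follows a Lipschitz path $f$ within a shrinking tube. The rate is the total variation of $f$ when jumps are cheap, the energy of $f$ when they are expensive, and a Huber functional in between.

Unbounded numbers of jumps have appeared before in particular problems. Persistence of sample averages requires logarithmically many \cite{BPZ}. Aurzada and Dereich \cite{AD} found the order of the logarithmic small ball probabilities of general L\'evy processes, including those in which jumps must cancel a drift. Shmileva \cite{Shm} treated shifted balls for symmetric stable processes. For large linear shifts she gives the order of the logarithm, with unspecified constants. Theorem \ref{thm:tube} is a random walk counterpart with the exact constant and a general Lipschitz shift.

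Section \ref{sec:bg} fixes notation and hypotheses. The three theorems are proved in Section \ref{sec:hld}. Section \ref{sec:queue} treats very long intense periods in a buffered queue, and Section \ref{sec:end} lists what remains open.

\section{Notation and background}\label{sec:bg}

\subsection{Basic notation}

We write $\D$ for the c\`adl\`ag functions on $[0,1]$, $d$ for the Skorohod $J_1$ metric and $\|\cdot\|$ for the supremum norm. For a subset $A$ of a metric space, $A^\eps$ is its open $\eps$-neighbourhood and $A^{-\eps}=((A^c)^\eps)^c$. For $z\in(\R\setminus\{0\})^j$ and $0\le u_1<\dots<u_j\le1$ put
\[
h_j(z,u)(t)=\sum_{i=1}^jz_i\ind{u_i\le t}.
\]
The range of $h_j$ is $\D_{=j}$. We set $\D_{=0}=\{0\}$ and $\D_{\le j}=\bigcup_{i\le j}\D_{=i}$. The letters $c,C$ denote positive constants that may change from line to line. We often omit the index $n$.

\subsection{Regular variation and hidden large deviations}

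The steps $Z,Z_1,Z_2,\dots$ are iid. We put $\F_\pm(x)=\Pb(\pm Z>x)$ and assume throughout that $\F=\F_++\F_-$ is regularly varying with index $-\alpha<0$, and that $\F_+/\F\to p=1-q\in[0,1]$. Let
\[
m(x)=\E[Z;|Z|\le x],\qquad V(x)=\E[Z^2;|Z|\le x].
\]
We use Karamata's theorem, the bound $x^2\F(x)=O(V(x))$, and Potter's bound \cite{BGT}
\begin{equation}\label{eq:potter}
\F(x/\theta)\le2\theta^{\alpha+1}\F(x)\qquad\text{for $\theta\ge1$ and $x/\theta$ large.}
\end{equation}

Let $\nu_\alpha$ be the measure on $\R\setminus\{0\}$ with $\nu_\alpha(x,\infty)=px^{-\alpha}$ and $\nu_\alpha(-\infty,-x)=qx^{-\alpha}$. The limit in \eqref{eq:BD} is $\mu_j=(\nu_\alpha^j\times\mathrm{Leb}_j)\circ h_j^{-1}$. The convergence there means the usual upper bound for closed sets and lower bound for open sets, both bounded away from $\D_{\le j-1}$. It is proved in \cite{BD} when $Z$ is centred if integrable, and $\lambda_n$ is regularly varying with index greater than $\max\{1/2,1/\alpha\}$.

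\subsection{Conditions on the scale and the tails}

Our basic condition on the scale $\lambda=\lambda_n$ is
\begin{equation}\tag{C}
n\F(\lambda)\to0,\qquad \frac{n\,m(\lambda)}{\lambda}\to0,\qquad \frac{nV(\lambda)}{\lambda^2}\log\frac1{n\F(\lambda)}\to0 .
\end{equation}
At times we add some of the following.
\begin{itemize}
\item[(P)] $n\F(\lambda)\le n^{-c}$ for some $c>0$ and all large $n$.
\item[(T)] $\Pb(x<\pm Z\le2x)\ge x^{-\alpha'}$ for both signs, some $\alpha'$ and all large $x$.
\item[(S)] For large $x$, $\F_\pm$ are twice differentiable and $|\F_\pm''(x)|\le Cx^{-2}\F(x)$.
\end{itemize}

Suppose that $Z$ is centred if integrable. By Karamata's theorem, the scales of \cite{BD} satisfy (C) and (P). If $\alpha<2$ and $\alpha\ne1$, then (C) reduces to $n\F(\lambda)\to0$. If $\alpha>2$, then (C) is equivalent to $\lambda^2/(n\log n)\to\infty$ and implies (P).

Condition (T) holds if $pq>0$, and also if the two tails are regularly varying with different indices. Condition (S) holds for Pareto and Student laws, for example. Under (S) put $\beta(x)=-\F'(x)/\F(x)$. Since $\F((1-\eta)x)/\F(x)=1+\eta x\beta(x)+O(\eta^2)$, we have $x\beta(x)\to\alpha$.

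\section{Hidden large deviations of unbounded level}\label{sec:hld}

\subsection{Bounds on sums of random variables}

The first lemma is a bound of Fuk--Nagaev type \cite{FN}. We need it uniformly over all time horizons up to $n$.

\begin{lemma}\label{lem:small}
Assume {\rm(C)}. Let $b>0$, $M\ge1$ and $0<a\le\min\{1,b/(4M+4)\}$. Put $R_i=\sum_{l\le i}Z_l\ind{|Z_l|\le a\lambda}$. Then for all large $n$ and all $1\le k\le n$,
\[
\Pb\Big(\max_{i\le k}|R_i|>b\lambda\Big)\le(k\F(\lambda))^M .
\]
\end{lemma}

\begin{proof}
Put $\ell=-\log(k\F(\lambda))$, $\theta=2(M+1)\ell/b$ and $\zeta=R_1/\lambda$. Then $\theta|\zeta|\le\ell/2$. Uniformly in $k$ we have $\ell\to\infty$ and $\ell=O(\log\lambda)$. Since $e^x\le1+x+x^2$ for $x\le1$,
\[
k(\E e^{\pm\theta\zeta}-1)\le k\theta|\E\zeta|+k\theta^2V(\lambda)/\lambda^2+k\F(\lambda/\theta)e^{\ell/2}.
\]
The first term is $o(\theta)$ because $k|\E\zeta|\le n|m(\lambda)|/\lambda+n\F(a\lambda)$. The second is $o(\theta)$ by (C), because $k\ell$ increases with $k\le n$. By \eqref{eq:potter} the third is at most $2\theta^{\alpha+1}e^{-\ell/2}=o(1)$. Doob's inequality for the exponential martingales now bounds the probability by $2e^{-\theta b+o(\theta)}\le2e^{-(M+1)\ell}\le e^{-M\ell}$.
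\end{proof}

Let $W_k=\max_{0\le i,i'\le k}|S_{i'}-S_i|$ be the range of the walk. A hat indicates that the steps are replaced by $\hat Z_i=Z_i\ind{|Z_i|\le\lambda}$. Put
\[
\chi=\F(\lambda)+|m(\lambda)|/\lambda+V(\lambda)/\lambda^2 .
\]
Under (C) we have $n\chi\to0$, and Doob's $L^2$ inequality gives
\begin{equation}\label{eq:doob}
\E\hat W_k^2\le Ck\chi\lambda^2,\qquad k\le n.
\end{equation}

\begin{lemma}\label{lem:range}
Assume {\rm(C)}, fix $\delta>0$ and put $r=\delta\lambda$. Uniformly in $1\le k\le n$:
\begin{itemize}
\item[(i)] $\Pb(\max_{i\le k}|S_i|>r)=(1+o(1))\,k\F(r)$.
\item[(ii)] If {\rm(S)} holds and $g(l)=\beta(2r)\,\E\hat W_{l-1}$, then
\[
\Pb(W_k>2r)=\F(2r)\sum_{l=1}^k\big(1+g(l)+O(l\chi)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\delta/4]$, and take $a\le\eta$ as in Lemma \ref{lem:small} with $b=\delta$ and $M=2$. Let $G_l$ be the event that the $k-1$ steps other than $Z_l$ are all at most $a\lambda$ in absolute value, and that the walk they form has range at most $\eta\lambda$. It is independent of $Z_l$, and $\Pb(G_l^c)\le Ck\chi$ by \eqref{eq:doob}.

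Let $E$ be the event in (i) or in (ii). The part of $E$ on which no step exceeds $a\lambda$ has probability at most $(k\F(\lambda))^2$. The events $G_l\cap\{|Z_l|>a\lambda\}$ are disjoint, and $E\cap G_l$ implies $|Z_l|>a\lambda$. Hence
\begin{equation}\label{eq:split}
\Pb(E)=\sum_{l=1}^k\Pb(E\cap G_l)+O(k^2\chi\F(\lambda)).
\end{equation}
In case (i), $\Pb(E\mid G_l)$ lies between $\F(r+\eta\lambda)$ and $\F(r-\eta\lambda)$. Letting $\eta\downarrow0$ proves (i).

In case (ii), put $D_l^\pm=\max_{0\le i<l\le i'\le k}\pm(S_{i'}-S_i-Z_l)$. On $G_l$ we have $D_l^\pm=\hat D_l^\pm\in[0,r/4]$, and $W_k>2r$ holds exactly when $\pm Z_l>2r-D_l^\pm$ for one of the two signs. Thus
\begin{equation}\label{eq:exact}
\Pb(E\cap G_l)=\E\big[\F_+(2r-D_l^+)+\F_-(2r-D_l^-);G_l\big].
\end{equation}
Put $d_\pm=-\F_\pm'(2r)\ge0$, so that $d_++d_-=\beta(2r)\F(2r)=O(\F(\lambda)/\lambda)$. We expand \eqref{eq:exact} to first order using (S). By \eqref{eq:doob} and the Cauchy--Schwarz inequality, $\E(\hat D_l^\pm/\lambda)^2$ and $\E[\hat D_l^\pm/\lambda;G_l^c]$ are both $O(k\chi)$. Therefore
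\[
\Pb(E\cap G_l)=\F(2r)+d_+\E\hat D_l^++d_-\E\hat D_l^-+O(k\chi\F(\lambda)).
\]
Reversal of time gives $\E\max_{0\le t\le i}(\pm\hat S_t)=\frac12\E\hat W_i\pm\frac12i\,m(\lambda)$. The variable $\hat D_l^\pm$ is a sum of two such maxima, over $l-1$ and $k-l$ steps. So
\[
\Pb(E\cap G_l)=\F(2r)\Big(1+\tfrac12g(l)+\tfrac12g(k-l+1)+O(k\chi)\Big).
\]
Summing over $l$ in \eqref{eq:split} proves (ii).
\end{proof}

\subsection{All levels at once}

The key step is an inequality that holds for any step law. Its proof imitates each excursion of the small steps by one additional big jump.

\begin{lemma}\label{lem:compare}
Let $0<y\le b$ and $\Pb(|Z|\le y)>0$. Regard $S=(S_k)_{k\le n}$ and $Y=(\sum_{i\le k}Z_i\ind{|Z_i|>y})_{k\le n}$ as points of $\R^n$ with the maximum norm. Put
\[
\rho=\Pb\Big(\max_{k\le n}|S_k|>b\ \Big|\ \max_{k\le n}|Z_k|\le y\Big),\qquad \pi_0=\min_\pm\Pb(2b<\pm Z\le4b),
\]
and suppose that $\pi_0>0$. Then for every Borel set $A\subset\R^n$,
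\[
(1-\rho)\,\Pb(Y\in A^{-6b})\le\Pb(S\in A)\le(1+\rho/\pi_0)^n\,\Pb(Y\in A^{6b}).
\]
\end{lemma}

\begin{proof}
Let $\xi_k=Z_k\ind{|Z_k|>y}$ and $R=S-Y$. Given $\xi=(\xi_k)_{k\le n}$, the steps of $R$ are independent. They vanish where $\xi_k\ne0$, and elsewhere they have the law of $Z$ given $|Z|\le y$. Hence $\Pb(\|R\|>b\mid\xi)\le\rho$, which gives the lower bound.

For the upper bound put $T_0=0$, and let $T_i$ be the first $k>T_{i-1}$ with $|R_k-R_{T_{i-1}}|>b$. Let $J$ be the set of those $T_i$ that lie in $[1,n]$. Fix $I=\{t_1<\dots<t_s\}$ and put $t_0=0$. The increments $R_{t_i}-R_{t_{i-1}}$ are conditionally independent, so
\begin{equation}\label{eq:rho}
\Pb(J=I\mid\xi)\le\rho^s .
\end{equation}

Fix a value of $\xi$ for which $\Pb(J=I,S\in A\mid\xi)>0$. Then $\xi$ vanishes on $I$. Fix also a realization of $R$ with $J=I$ and $Y+R\in A$. Choose $x_1,\dots,x_s$ in turn, subject to two requirements: $2b<|x_i|\le4b$, and $x_i$ has the sign of $R_{t_i}-\sum_{l<i}x_l$ (positive if this is zero). Since $|R_{t_i}-R_{t_{i-1}}|\le b+y\le2b$, induction gives $|R_{t_i}-\sum_{l\le i}x_l|\le4b$. Hence
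\[
\Big|R_k-\sum_{l:\,t_l\le k}x_l\Big|\le5b\qquad\text{for all }k\le n.
\]
So if we insert $x_1,\dots,x_s$ into $\xi$ at the positions $I$, the resulting partial sums lie in $A^{6b}$.

At each stage, the permitted values of $x_i$ have probability at least $\pi_0$ under the law of $\xi_1$. By Fubini's theorem,
\[
\Pb\big(Y\in A^{6b}\mid\xi_k,\ k\notin I\big)\ge\pi_0^s
\]
at the chosen value of $\xi$. With \eqref{eq:rho} this shows that, almost surely,
\[
\Pb(J=I,S\in A\mid\xi)\le(\rho/\pi_0)^s\,\Pb\big(Y\in A^{6b}\mid\xi_k,\ k\notin I\big).
\]
Take expectations and sum over all $I\subset\{1,\dots,n\}$.
\end{proof}

For $a>0$ let $\Y(t)=\sum_{k\le nt}Z_k\ind{|Z_k|>a\lambda}$. The law of $\Y/\lambda$ is $\sum_{j=0}^nM_{n,j}$, where
\[
M_{n,j}(A)=(1-\F(a\lambda))^{n-j}\sum_{1\le k_1<\dots<k_j\le n}\Pb\Big(h_j\big((Z_i/\lambda)_{i\le j},(k_i/n)_{i\le j}\big)\in A,\ \min_{i\le j}|Z_i|>a\lambda\Big).
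\]

\begin{theorem}\label{thm:all}
Assume {\rm(C)}, {\rm(P)} and {\rm(T)}. Let $\eps>0$ and $M\ge1$. For every sufficiently small $a>0$ there is $n_0$ such that, for all $n\ge n_0$ and all Borel sets $A\subset\D$,
\begin{equation}\label{eq:all}
(1-n^{-M})\sum_{j=0}^nM_{n,j}(A^{-\eps})\le\Pb(\X/\lambda\in A)\le(1+n^{-M})\sum_{j=0}^nM_{n,j}(A^\eps).
\end{equation}
The neighbourhoods may be taken in the supremum norm or in the $J_1$ metric.
\end{theorem}

\begin{remark}
To recover \eqref{eq:BD}, fix $j$ and a set $A$ bounded away from $\D_{\le j-1}$. For small $\eps$ the terms with fewer than $j$ jumps vanish. Those with more than $j$ jumps have total mass $O((n\F(\lambda))^{j+1})$. Finally, $[n\F(\lambda)]^{-j}M_{n,j}$ converges weakly to $\mu_j$ restricted to paths whose jumps exceed $a$ in size. Without (P) and (T), Lemma \ref{lem:small} still gives \eqref{eq:all} up to an additive error $(n\F(\lambda))^M$. That suffices for fixed $j$, but says nothing about rarer events.
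\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Lemma \ref{lem:compare} with $b=\eps\lambda/6$ and $y=a\lambda$. By (T), $\pi_0\ge c\lambda^{-\alpha'}$. By (P), $n\F(\lambda)\le\F(\lambda)^{c/(1+c)}\le\lambda^{-c'}$ for some $c'>0$. Also $n\le1/\F(\lambda)\le\lambda^{\alpha+1}$ for large $n$. The event on which $\rho$ is conditioned has probability tending to one. So for any $M'$, Lemma \ref{lem:small} gives $\rho\le2\lambda^{-c'M'}$ provided $a$ is small. For $M'$ large we obtain $n\rho/\pi_0=o(n^{-M})$. This proves \eqref{eq:all} for the supremum norm, and the $J_1$ version follows because $d(x,x')\le\|x-x'\|$.
\end{proof}

We say that \eqref{eq:all} \emph{fails} if there is $\eps>0$ with the following property: for every $a\in(0,1)$ and infinitely many $n$, some Borel set $A$ has $\Pb(\X/\lambda\in A)>2\Pb(\Y/\lambda\in A^\eps)$.

\begin{proposition}\label{prop:sharp}
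\begin{itemize}
\item[(i)] If $\alpha>2$, $\E Z=0$, $\lambda\ge\sqrt n$ and $\lambda^2/(n\log n)\not\to\infty$, then \eqref{eq:all} fails.
\item[(ii)] Suppose that $Z$ is symmetric and that {\rm(C)} holds but {\rm(P)} does not. Then \eqref{eq:all} fails for some symmetric law that has an asymptotically equal tail and satisfies {\rm(C)} and {\rm(T)}.
\item[(iii)] If $\alpha>2$, $Z$ is centred and bounded below, and $\lambda=n^{3/4}$, then {\rm(C)} and {\rm(P)} hold but \eqref{eq:all} fails.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take a subsequence with $\lambda^2\le Cn\log n$, and let $A=\{x:x(1)>2\eps\}$. Then $\Pb(\Y/\lambda\in A^\eps)\le n\F(a\lambda)\le n^{-c}$ for large $n$, where $c$ depends only on $\alpha$. Split the steps into $N=\lceil\eps^2\lambda^2/n\rceil$ blocks of nearly equal length. By the central limit theorem, each block sum exceeds $2\sqrt{n/N}\ge2\eps\lambda/N$ with probability at least some $c_0>0$ that does not depend on $\eps$. Hence $\Pb(\X/\lambda\in A)\ge c_0^N$. For small $\eps$ this is much larger than $n^{-c}$.

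(ii) Take a subsequence along which $\omega=-\log(n\F(\lambda))/\log n\to0$. Put $K=\min\{\omega^{-1/2},\sqrt{\log n}\}$ and $\theta=(\log n)/K$. Then $K,\theta\to\infty$ and $n\F(\lambda)=e^{-o(\theta)}$. Thin the subsequence until the intervals $(K\lambda,(K+1)\lambda]$ are disjoint. Move the mass of $|Z|$ in each interval to its left endpoint, keeping the symmetry. This changes $\F$ by a factor $1+o(1)$ and preserves (C), and (T) holds by symmetry.

Let $\eps<1/2$, and let $A_t$ be the set of paths with $x(1)>t$ and no jump larger than $K$ in size. Because of the gap, $\Y/\lambda\in A_t^\eps$ implies $\max_{i\le n}|Z_i|\le K\lambda$ and $\Y(1)>(t-\eps)\lambda$. Suppose that $\Pb(\X/\lambda\in A_t)\le2\Pb(\Y/\lambda\in A_t^\eps)$ for all $t\in\R$. Integration against $\theta e^{\theta t}\,dt$ gives $(\psi+\psi')^n\le2e^{\theta\eps}\psi^n$, where
\begin{align*}
\psi&=\Pb(|Z|\le a\lambda)+\E[e^{\theta Z/\lambda};a\lambda<|Z|\le K\lambda]\le1+n\F(a\lambda)\le2,\\
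\psi'&=\E[\cosh(\theta Z/\lambda)-1;|Z|\le a\lambda]\ge c\F(\lambda)e^{\theta a/2}.
\end{align*}
Since $\F(\lambda)e^{\theta a/2}\le n\F(\lambda)\le1$, it follows that $c\,n\F(\lambda)e^{\theta a/2}\le\theta\eps+\log2$. This is false for large $n$ in the subsequence.

(iii) Take $A=\{x:x(1)<-2\eps\}$. For large $n$ we have $\Y\ge0$, whereas $\Pb(S_n<-2\eps\lambda)>0$.
\end{proof}

\subsection{Exact asymptotics at a growing level}

Every set to which \eqref{eq:BD} applies is contained in one of the sets
\[
A_{j,\delta}=\{x\in\D:d(x,\D_{\le j-1})>\delta\}.
\]
Fix $\delta>0$, and put $r=\delta\lambda$ and $E_{n,j}=\{\X/\lambda\in A_{j,\delta}\}$. The $j$-jump scenario for $E_{n,j}$ is the event $B_{n,j}$ that exactly $j$ of $|Z_1|,\dots,|Z_n|$ exceed $r$, and that all but the first of these exceed $2r$. Under (C), uniformly in $j$,
\begin{equation}\label{eq:B}
\Pb(B_{n,j})\sim\binom nj\F(r)\F(2r)^{j-1}.
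\end{equation}

Let $\Gamma_1,\Gamma_1+\Gamma_2,\dots,\Gamma_1+\dots+\Gamma_j$ be the elements of a uniformly chosen $j$-subset of $\{1,\dots,n\}$, and let $\Gamma_{j+1}=n+1-\sum_{i\le j}\Gamma_i$. The vector $(\Gamma_i)$ is uniform on the compositions of $n+1$ into $j+1$ positive parts. In particular it is exchangeable, $\E\Gamma_1\le n/j$, and
\[
\Pb(\Gamma_1>t)=\binom{n-t}j\Big/\binom nj\ge1-tj/n .
\]
The next lemma is an instance of negative association \cite{JP}.

\begin{lemma}\label{lem:NA}
If $\varphi\ge0$ is nondecreasing, then $\E\prod_{i=1}^s\varphi(\Gamma_i)\le(\E\varphi(\Gamma_1))^s$ for $s\le j$.
\end{lemma}

\begin{proof}
Given $\Gamma_1=k$, the other coordinates form a uniform composition of $n+1-k$ into $j$ parts. This is the law of a P\'olya urn, started with one ball of each of $j$ colours, at the time when it holds $n+1-k$ balls. Hence $\E[\prod_{i=2}^s\varphi(\Gamma_i)\mid\Gamma_1]$ is nonincreasing in $\Gamma_1$, and so it is nonpositively correlated with $\varphi(\Gamma_1)$. Exchangeability and induction on $s$ finish the proof.
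\end{proof}

Define
\begin{equation}\label{eq:Theta}
\Theta_{n,j}=j\beta(2r)\,\E\hat W_{\Gamma_1-1}=j\beta(2r)\sum_{t=1}^{n-j}\frac{\binom{n-t}{j}}{\binom nj}\,\frac{\E|\hat S_t|}{t},
\end{equation}
where $\Gamma_1$ is independent of the walk. The second form follows from Kac's formula $\E\max_{0\le t\le k}\hat S_t=\sum_{t=1}^k\E\hat S_t^+/t$ \cite{Kac}, applied to $\hat S$ and $-\hat S$.

\begin{theorem}\label{thm:level}
Assume {\rm(C)} and {\rm(S)}, and fix $\delta>0$. Uniformly in $1\le j\le n$,
\begin{equation}\label{eq:level}
\Pb(E_{n,j})\sim\binom nj\F(\delta\lambda)\F(2\delta\lambda)^{j-1}e^{\Theta_{n,j}},
\end{equation}
and
\begin{equation}\label{eq:TV}
d_{\rm TV}\big(\Pb(\,\cdot\mid E_{n,j}),\Pb(\,\cdot\mid B_{n,j})\big)=1-e^{-\Theta_{n,j}}+o(1).
\end{equation}
\end{theorem}

\begin{remark}
Given $B_{n,j}$, the big steps have uniform positions and independent sizes, and the remaining steps are iid and move the walk by $o(\lambda)$. By \eqref{eq:TV}, this describes the walk conditioned on $E_{n,j}$ if and only if $\Theta_{n,j}\to0$. For total variation statements with one big jump see \cite{AL,BBY}. The correction arises because a jump slightly smaller than $2r$ can be completed by ordinary fluctuations just before and after it.
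\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:level}]
\emph{1. Reduction to a renewal process.}
Let $\tau_1$ be the first $k$ with $|S_k|>r$. Let $\tau_{i+1}$ be the first $k>\tau_i$ at which the range of $S_{\tau_i},\dots,S_k$ exceeds $2r$. We claim that
\begin{equation}\label{eq:renewal}
E_{n,j}=\{\tau_j\le n\}.
\end{equation}
The set $\D_{\le j-1}$ is invariant under time changes, so the $J_1$ distance to it equals the uniform distance. Suppose that $\tau_j>n$. Take the function that vanishes before $\tau_1/n$ and equals the midrange of $\X$ on each $[\tau_i/n,\tau_{i+1}/n)\cap[0,1]$. It lies in $\D_{\le j-1}$ and is within $r$ of $\X$. Suppose instead that $\tau_j\le n$. Then for some $r'>r$, every step function within $r'$ of $\X$ has a jump in each of the $j$ intervals $[0,\tau_1/n]$, $(\tau_1/n,\tau_2/n],\dots,(\tau_{j-1}/n,\tau_j/n]$. This proves \eqref{eq:renewal}.

\emph{2. Convolution.}
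The variables $\tau_1,\tau_2-\tau_1,\dots$ are independent, and Lemma \ref{lem:range} gives their distribution functions on $[1,n]$. That of $\tau_1$ lies between the distribution functions of the measures with point masses $(1\pm o(1))\F(r)$. The others lie between those of the measures with point masses $\F(2r)(1+g(l)\pm Cl\chi)$, which are positive for large $n$.

The mass that a convolution of such measures gives to $[0,n]$ is monotone in the distribution function of each factor. Since $\sum_{i\le j}\Gamma_i\le n$ and $n\chi\to0$, we obtain
\[
\Pb(E_{n,j})=(1+o(1))\binom nj\F(r)\F(2r)^{j-1}\,\E\prod_{i=2}^j\big(1+g(\Gamma_i)\big).
\]
The function $g$ is nonnegative and nondecreasing, and $g(l)^2\le Cl\chi$ by \eqref{eq:doob}. Jensen's inequality and Lemma \ref{lem:NA} give
\[
\exp\Big\{(j-1)\E\big[g(\Gamma_1)-\tfrac12g(\Gamma_1)^2\big]\Big\}\le\E\prod_{i=2}^j\big(1+g(\Gamma_i)\big)\le\exp\big\{(j-1)\E g(\Gamma_1)\big\}.
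\]
Here $j\E g(\Gamma_1)^2\le Cn\chi\to0$, $\E g(\Gamma_1)\le g(n)\to0$ and $j\E g(\Gamma_1)=\Theta_{n,j}$. This proves \eqref{eq:level}.

\emph{3. The conditional law.}
On $B_{n,j}$ let $k_1<\dots<k_j$ be the positions of the big steps. If $|S_{k_1}|>r$, then $\tau_i\le k_i$ for all $i$ by induction, so $E_{n,j}$ occurs. Given $B_{n,j}$, we have $S_{k_1-1}/\lambda\to0$ in probability by Lemma \ref{lem:range}(i), and $|Z_{k_1}|/r$ converges to a Pareto law on $(1,\infty)$. Both statements are uniform in $j$. Hence $\Pb(E_{n,j}\mid B_{n,j})\to1$ uniformly. The left side of \eqref{eq:TV} equals
\[
1-\frac{\Pb(E_{n,j}\cap B_{n,j})}{\max\{\Pb(E_{n,j}),\Pb(B_{n,j})\}},
\]
so \eqref{eq:TV} follows from \eqref{eq:B} and \eqref{eq:level}.
\end{proof}

\begin{corollary}\label{cor:range}
Assume {\rm(C)} and {\rm(S)}, and let $j=j_n$.
\begin{itemize}
\item[(i)] If $\alpha<1$, then $\Theta_{n,j}\to0$ uniformly in $j\le n$.
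\item[(ii)] If $\E Z=0$ and $\E Z^2=\sigma^2<\infty$, then $\Theta_{n,j}\asymp\sqrt{nj}/\lambda$ for $j\le n/2$. If also $j\to\infty$ and $j/n\to0$, then
\[
\Theta_{n,j}\sim\frac{\alpha\sigma}{\delta\lambda}\sqrt{\frac{nj}{2}} .
\]
\item[(iii)] Suppose that $\E Z=0$, $\alpha>2$ and $\F_\pm(x)=c_\pm x^{-\alpha}$ for large $x$. Then
\[
[n\F(\lambda)]^{-j}\,\Pb(\X/\lambda\in A_{j,\delta})\sim\mu_j(A_{j,\delta})\qquad\text{for every }\delta>0
\]
if and only if $j=o(\min\{\sqrt n,\lambda^2/n\})$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We have $\Theta_{n,j}\le Cn\E|\hat Z_1|/\lambda\le Cn\F(\lambda)$ by Karamata's theorem.

(ii) Removing the hats in \eqref{eq:Theta} changes it by $O(n\E[|Z|;|Z|>\lambda]/\lambda)=O(n/\lambda^2)$, which is negligible. Since $\E|S_t|\sim\sigma\sqrt{2t/\pi}$, Kac's formula gives $\E W_k\sim2\sigma\sqrt{2k/\pi}$. For $j\le n/2$ we have $\E\sqrt{\Gamma_1-1}\asymp\sqrt{n/j}$, because $\E\Gamma_1\le n/j$ and $\Pb(\Gamma_1>\lfloor n/2j\rfloor)\ge1/2$. If $j\to\infty$ and $j/n\to0$, then $j\Gamma_1/n$ converges to a standard exponential variable, and so $\E\sqrt{\Gamma_1-1}\sim\frac12\sqrt{\pi n/j}$. Now use $\beta(2r)\sim\alpha/(2r)$.

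(iii) The argument for \eqref{eq:renewal} shows that, for $u_1>0$, $h_j(z,u)\in A_{j,\delta}$ exactly when $|z_1|>\delta$ and $|z_i|>2\delta$ for $i\ge2$. Thus $\mu_j(A_{j,\delta})=\delta^{-\alpha}(2\delta)^{-\alpha(j-1)}/j!$. By \eqref{eq:level}, the ratio of the two sides is asymptotic to $e^{\Theta_{n,j}}\prod_{i<j}(1-i/n)$. Here $\delta\Theta_{n,j}$ does not depend on $\delta$. So the ratio tends to one for all $\delta$ if and only if both factors do. The product tends to one if and only if $j=o(\sqrt n)$, and (ii) then deals with the other factor.
\end{proof}

\begin{remark}\label{rem:smooth}
Without smoothness, no unbounded range of levels is valid for all laws. Let $j_n\to\infty$ with $j_n\le n/2$, and start from a symmetric law satisfying (C) and (S). Along a sparse subsequence, move the mass of $|Z|$ in $(2r,2r(1+j^{-1/2})]$ to $2r$, keeping the symmetry. The tail changes by a factor $1+o(1)$, (C) is preserved, and now $\Pb(Z=2r)\ge cj^{-1/2}\F(2r)$.

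The identities \eqref{eq:split} and \eqref{eq:exact} do not use (S), and $\Pb(D_l^+>0)\ge\Pb(Z>0)$ for $l\ge2$. So the lower bound in Lemma \ref{lem:range}(ii) holds with $g(l)$ replaced by $cj^{-1/2}\ind{l\ge2}$. The lower bound in step 2 then gives $\Pb(E_{n,j})/\Pb(B_{n,j})\ge e^{c\sqrt j}$ along the subsequence.
\end{remark}

\subsection{Deviations away from the step functions}

We now ask the walk to stay within $r$ of $\lambda f$, where $r=r_n=o(\lambda)$. Condition (C) is not assumed in this subsection. Put
\[
L=\frac\lambda r,\qquad\Delta=\frac nL,\qquad u=\frac{\Delta V(r)}{r^2},\qquad\ell=\log\frac1{\Delta\F(r)} .
\]
The target moves a distance of order $r$ in $\Delta$ steps. We assume that
\begin{equation}\label{eq:tubecond}
r,L,\Delta\to\infty,\qquad u\to0,\qquad\Delta m(r)/r\to0 .
\end{equation}
These conditions make the typical displacement of the walk over $\Delta$ steps $o(r)$. They imply $\ell\to\infty$ and $\ell=O(\log r)$. Define
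\[
H_n(s)=\max_{|\theta|\le\ell/2}\Big(\theta s-\frac{u\theta^2}2\Big)=
\begin{cases}s^2/(2u),&|s|\le u\ell/2,\\ \ell|s|/2-u\ell^2/8,&|s|>u\ell/2.\end{cases}
\]

\begin{theorem}\label{thm:tube}
Assume $pq>0$ and \eqref{eq:tubecond}. Let $f$ be Lipschitz on $[0,1]$, with $f(0)=0$ and $f\not\equiv0$. Then
\[
\log\Pb\big(\|\X-\lambda f\|\le r\big)\sim-\frac\lambda r\int_0^1H_n(f'(t))\,dt .
\]
In particular, the right side is asymptotic to
\[
-\frac{\lambda\ell}{2r}\int_0^1|f'|\quad\text{if }u\ell\to0,\qquad\qquad-\frac{\lambda^2}{2nV(r)}\int_0^1(f')^2\quad\text{if }u\ell\to\infty .
\]
\end{theorem}

\begin{remark}
In the first case the walk makes one jump of size nearly $2r$, at cost $\ell$, for each $2r$ units of variation. This case always occurs when $\alpha<2$, since then $u=O(e^{-\ell})$. For $\alpha>1$, centred steps, $\lambda=n$ and any $r\to\infty$ with $r=o(n)$, the theorem reads
\[
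\log\Pb\big(\|\X-nf\|\le r\big)\sim-\frac{\alpha-1}{2}\,\frac{n\log r}{r}\int_0^1|f'| .
\]
For $\alpha>2$, centred steps and $\lambda=n^\varrho$ with $1/2<\varrho<1$, the two mechanisms coexist when $r\asymp n^{1-\varrho}\log n$.
\end{remark}

Write $\zeta=Z/r$, $\zeta_k=Z_k/r$ and $s_k=S_k/r$. The lower bound is assembled from the following estimates.

\begin{lemma}\label{lem:pieces}
Assume $pq>0$ and \eqref{eq:tubecond}. Fix $\eta,\eta'\in(0,1)$ and $B,K\ge1$.
\begin{itemize}
\item[(i)] $\max_{k\le B\Delta}|s_k|\to0$ in probability.
\item[(ii)] Let $k^*=\lceil\eta'\Delta\rceil$. There is $c>0$ such that, for large $n$ and all $|z|\le3$,
\[
\Pb\big(\text{for some }l\le k^*,\ |s_k-z\ind{k\ge l}|\le\eta\text{ for all }k\le k^*\big)\ge ce^{-\ell}.
\]
\item[(iii)] Suppose that $\liminf u\ell>0$. For large $n$, all $k'\le B\Delta$ and all $K$-Lipschitz $\varphi$ with $\varphi(0)=0$,
\[
\log\Pb\big(|s_k-\varphi(k/\Delta)|\le\eta\text{ for all }k\le k'\big)\ge-\frac1{2u}\int_0^{k'/\Delta}(\varphi')^2-\frac\eta u .
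\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Truncate the steps at $r$ and use Kolmogorov's inequality.

(ii) Let $I_z=z+[\eta/4,\eta/2]$ if $z\ge0$, and $I_z=z-[\eta/4,\eta/2]$ otherwise. Since $pq>0$, we have $\Pb(\zeta\in I_z)\ge c\F(r)$ uniformly in $|z|\le3$. For $l\le k^*$, consider the event that $\zeta_l\in I_z$ and that the partial sums of the other $k^*-1$ steps stay within $\eta/10$ of zero. These events are disjoint and imply the event in (ii). By (i), each has probability at least $c\F(r)/2$.

(iii) Here $1/u=O(\ell)=O(\log r)$, so \eqref{eq:potter} gives $\Delta\F(u^2r)\le2u^{-2\alpha-2}e^{-\ell}=o(u)$. Let $\Pb'$ be the law of the first $k'$ steps conditioned on $|\zeta_k|\le u^2$ for all $k\le k'$. The conditioning event has probability tending to one. Moreover $\Delta\E'\zeta\to0$ and $\Delta\E'\zeta^2\sim u$.

Put $v_k=\Delta(\varphi(k/\Delta)-\varphi((k-1)/\Delta))\in[-K,K]$. Under a new measure $\mathrm Q$, let the steps be independent, and let the $k$th have $\Pb'$-density
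\[
\frac{1+v_k\zeta/u}{1+v_k\E'\zeta/u}=1+O(u).
\]
Under $\mathrm Q$ this step has mean $(v_k+o(1))/\Delta$ and variance $O(u/\Delta)$. By Kolmogorov's inequality, the event $G$ in (iii) has $\mathrm Q(G)\to1$. The relative entropy of the $k$th step is at most $(1+o(1))v_k^2/(2u\Delta)$, and $\sum_kv_k^2/\Delta\le\int_0^{k'/\Delta}(\varphi')^2\le BK^2$. All these estimates are uniform in $\varphi$ and $k'$. The claim now follows from the entropy inequality
\[
\mathrm Q(G)\log\frac1{\Pb'(G)}\le\mathrm{Ent}(\mathrm Q\mid\Pb')+\log2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Let $K\ge1$ be a Lipschitz constant for $f$, and put $w=\min\{\ell,1/u\}\to\infty$. For $|s|\le K$, the maximizer $\theta(s)$ in the definition of $H_n(s)$ satisfies $|\theta(s)|\le Kw$. So $H_n$ is $Kw$-Lipschitz on $[-K,K]$. Also $H_n(s)\ge\frac w4\min\{s^2,|s|\}$. Hence $\int_0^1H_n(f')\asymp w$, and it is enough to prove the formula up to an error $o(Lw)$.

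Put $g(t)=Lf(t/L)$ on $[0,L]$, and extend $g$ as a constant beyond $L$. Let $G$ be the event in the theorem. Then $G$ implies $|s_k-g(k/\Delta)|\le1$ for all $k\le n$. Conversely, for fixed $\eta\in(0,1/16)$ and large $n$, the same bounds with $1-\eta$ in place of $1$ imply $G$.

\paragraph{Upper bound.}
On $G$ we have $|\zeta_k|\le2+\eta$ for all $k\le n$. Let $|\theta|\le(1-\eta)\ell/2$ and $|\theta|\le Kw$. We bound $e^x-1-x$ at $x=\theta\zeta$ by $e^\eta x^2/2$ when $|\zeta|\le\eta/\ell$, and by $e^{|x|}\le e^{(1-\eta/2)\ell}$ when $\eta/\ell<|\zeta|\le2+\eta$. This gives
\[
\Delta\log\E[e^{\theta\zeta};|\zeta|\le2+\eta]\le\Delta\big|\theta\,\E[\zeta;|\zeta|\le2+\eta]\big|+\tfrac12e^\eta u\theta^2+\Delta\F(\eta r/\ell)e^{(1-\eta/2)\ell}.
\]
The first term is $o(w)$ by \eqref{eq:tubecond}. By \eqref{eq:potter}, the last is at most $2(\ell/\eta)^{\alpha+1}e^{-\eta\ell/2}=o(1)$.

Divide $[0,1]$ into $N$ equal intervals, with $N$ fixed. Let $\sigma_i$ be the mean slope of $f$ on the $i$th interval. Give the weight $\theta_i=(1-\eta)\theta(\sigma_i)$ to each step $\zeta_k$ with $k/n\in((i-1)/N,i/N]$. On $G$, the weighted sum of the steps is at least $(L/N)\sum_i\theta_i\sigma_i-O(Nw)$. By Markov's inequality and $(1-\eta)e^\eta\le1$,
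\[
\log\Pb(G)\le-\frac LN\sum_{i=1}^N\Big(\theta_i\sigma_i-\tfrac12e^\eta u\theta_i^2\Big)+o(Lw)\le-(1-\eta)\frac LN\sum_{i=1}^NH_n(\sigma_i)+o(Lw).
\]
As $N\to\infty$, the step function with values $\sigma_i$ tends to $f'$ in $L^1$. Since $H_n$ is $Kw$-Lipschitz, letting $N\to\infty$ and $\eta\downarrow0$ proves the upper bound.

\paragraph{Lower bound.}
By passing to subsequences we may assume that $u\ell\to v\in[0,\infty]$.

\emph{1. The case $v<\infty$.}
Write $g=g_1+g_2$ with $g_1(0)=0$. If $v=0$, take $g_1=0$. If $v>0$, let $g_1'$ be $g'$ clipped to $[-u\ell/2,u\ell/2]$. In both cases $g_1$ and $g_2$ are $K$-Lipschitz, and
\begin{equation}\label{eq:cost}
\int_0^L\Big(\frac{(g_1')^2}{2u}+\frac\ell2|g_2'|\Big)=L\int_0^1H_n(f')+o(Lw).
\end{equation}
The small steps will follow $g_1$, and jumps will follow $g_2$.

Put $t_0=0$. Let $t_i$ be the first time at which either the variation of $g_2$ on $[t_{i-1},t_i]$ reaches $2-16\eta$, or $t_i-t_{i-1}=1/\eta$. These blocks have lengths in $[1/K,1/\eta]$. The number $N$ of blocks needed to cover $[0,L]$ satisfies
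\begin{equation}\label{eq:N}
N\le\frac1{2-16\eta}\int_0^L|g_2'|+\eta L+1 .
\end{equation}
Let $y_i$ be the midrange of $g_2$ on the $i$th block, and let $y_0=0$. Then $|g_2-y_i|\le1-8\eta$ on the $i$th block, and $|y_i-y_{i-1}|\le2$. Put $k_i=\lfloor t_i\Delta\rfloor$ and $e_i=s_{k_i}-g_1(t_i)-y_i$, so that $e_0=0$.

Suppose that $|e_{i-1}|\le4\eta$. For the next $\lceil\eta\Delta/K\rceil$ steps we require the event of Lemma \ref{lem:pieces}(ii), with $z=y_i-y_{i-1}-e_{i-1}$. During these steps the walk is within $1-3\eta$ of $g(t_{i-1})$, and hence within $1-2\eta+o(1)$ of $g$. After them it is within $2\eta+o(1)$ of $g_1+y_i$. For the remaining steps up to $k_i$ we require that the walk follow the increments of $g_1$ to within $\eta$. It then stays within $3\eta+o(1)$ of $g_1+y_i$. So it stays within $1-\eta$ of $g$ throughout the block, and $|e_i|\le4\eta$.

Given the past, the first requirement has probability at least $ce^{-\ell}$. The second is bounded below by Lemma \ref{lem:pieces}(i) if $v=0$, and by Lemma \ref{lem:pieces}(iii) if $v>0$. Multiplying over the blocks gives
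\[
\log\Pb(G)\ge-\frac1{2u}\int_0^L(g_1')^2-N\Big(\ell+C_\eta+\frac\eta u\ind{v>0}\Big).
\]
Here $\ell=O(w)$, and $1/u=O(w)$ when $v>0$. By \eqref{eq:cost} and \eqref{eq:N},
\begin{equation}\label{eq:low}
\log\Pb(G)\ge-L\int_0^1H_n(f')-C\eta Lw-o(Lw),
\end{equation}
where $C$ does not depend on $\eta$.

\emph{2. The case $v=\infty$.}
Now $w=1/u$ and $H_n(f')=(f')^2/(2u)$ for large $n$. Put $k_i=\lfloor i\Delta\rfloor$ and $e_i=s_{k_i}-g(k_i/\Delta)$. Given $|e_{i-1}|\le2\eta$, apply Lemma \ref{lem:pieces}(iii) to the steps from $k_{i-1}$ to $k_i$, with
\[
\varphi(t)=g(k_{i-1}/\Delta+t)-g(k_{i-1}/\Delta)-e_{i-1}t .
\]
The walk then stays within $3\eta$ of $g$, and $|e_i|\le\eta+o(1)$. The integral of $(\varphi')^2$ exceeds that of $(g')^2$ over the block by $O(\eta)$. Multiplying over $\lceil L\rceil$ blocks gives \eqref{eq:low} again.

In both cases, letting $\eta\downarrow0$ completes the proof.
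\end{proof}

\section{Application to finite buffer queues}\label{sec:queue}

Let $A_1,A_2,\dots$ be iid, nonnegative and regularly varying with index $-\alpha<-1$. In this section $m=\E A_1$, and $c>m$ is the service rate. The content of a queue with buffer $K$ evolves as
\[
Q_0=0,\qquad Q_k=\min\{\max\{Q_{k-1}+A_k-c,0\},K\}.
\]
Fix $\theta\in(0,1)$. Let $\mathcal L$ be the length of the longest run of consecutive times $k\le N$ with $Q_k>\theta K$, and put $\kappa=(1-\theta)K/(c-m)$. In \cite[Theorem 4.3]{BD}, level $j$ governs intense periods with lengths between $(j-1)\kappa$ and $j\kappa$, for fixed $j$. On the logarithmic scale, the same count of jumps remains correct for arbitrarily long periods.

\begin{theorem}
Let $K\to\infty$, $l/K\to\infty$, $N\ge2l$ and $\log(N/K)=o(l\log K/K)$. Then
\[
\log\Pb(\mathcal L\ge l)\sim-(\alpha-1)\frac l\kappa\log K .
\]
\end{theorem}

\begin{proof}
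Fix $\eta\in(0,1/4)$ and put $\pi=K\Pb(A_1>K)$, so that $\log\pi\sim-(\alpha-1)\log K$.

\emph{Upper bound.}
Cut time into blocks of $b=\lceil(1+\eta)\kappa\rceil$ steps. Whenever $Q_k>0$ we have $Q_k\le Q_{k-1}+A_k-c$. So if $Q$ exceeds $\theta K$ throughout a block and just before it, then the sum of $A_k-m$ over the block exceeds $\eta(1-\theta)K$. This has probability at most $C\pi$, by Lemma \ref{lem:range}(i) with $Z=A_1-m$, $n=b$ and $\lambda=K$. A run of length $l$ contains at least $l/b-2$ consecutive blocks of this kind. Hence
\[
\Pb(\mathcal L\ge l)\le(N/b+1)(C\pi)^{l/b-2}.
\]

\emph{Lower bound.}
Now use blocks of $b=\lfloor(1-3\eta)\kappa\rfloor$ steps. Call a block good if it has two properties. First, one of its first $\lfloor\eta\kappa\rfloor$ arrivals exceeds $K+c$. Second, the sum of $A_k-m$ over each of its subintervals is at least $-\eta(1-\theta)K/2$. Both events are increasing, and the second has probability tending to one by the law of large numbers. By Harris's inequality \cite{Harris}, a block is good with probability at least $\pi/C$.

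Suppose that the first $\lceil l/b\rceil+1$ blocks are good. The buffer is then full once in each block, at times at most $(1-2\eta)\kappa$ apart. If $Q_t=K$, induction gives
\[
Q_k\ge K+\min_{t\le i\le k}\ \sum_{i<i'\le k}(A_{i'}-c),\qquad k\ge t.
\]
So from the first filling to the end of the last block, $Q_k\ge K-(1-\eta)(1-\theta)K>\theta K$. Hence $\Pb(\mathcal L\ge l)\ge(\pi/C)^{l/b+2}$.

Taking logarithms in both bounds and letting $\eta\downarrow0$ proves the theorem.
\end{proof}

\section{Conclusion and further remarks}\label{sec:end}

The hierarchy \eqref{eq:BD} extends to unbounded levels in three ways: as a comparison valid for all sets, as an exact formula for all $j\le n$, and as a logarithmic limit for paths that are not step functions. The hypotheses of the first cannot be dropped, by Proposition \ref{prop:sharp}. The second needs some smoothness, by Remark \ref{rem:smooth}.

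Several questions are not settled here. When $\Theta_{n,j}$ does not tend to zero, Theorem \ref{thm:level} gives the probability of $E_{n,j}$ and shows that the $j$-jump description fails, but it does not identify the conditional law. Theorem \ref{thm:tube} is only logarithmic, and it is restricted to Lipschitz targets and to two heavy tails. We have also not treated dependent steps.

\end{document}
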